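\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Qab}{{\mathbb Q}^{\rm ab}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\bf Sharper absolute and relative lower bounds\\ for the height of algebraic numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

{\bf 1. Introduction.}

Throughout, $\al$ is a non-zero algebraic number which is not a root of unity. We write $d$ for its degree, $\al_1,\ldots,\al_d$ for its conjugates and $a_d>0$ for the leading coefficient of its minimal polynomial over $\bbZ$. Its Mahler measure and its height are
\[
M(\al)=a_d\prod_{i=1}^d\max(1,|\al_i|),\qquad h(\al)=\frac{\log M(\al)}{d}.
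\]

Lehmer's problem \cite{Lehmer}, which dates from 1933, is to decide whether $\log M(\al)$ is bounded below by a positive absolute constant. Blanksby and Montgomery \cite{BM} and Stewart \cite{Stew} found lower bounds of order $1/(d\log d)$. In 1979, Dobrowolski \cite{Dob} proved that
\begin{equation}\label{eq:dob}
\log M(\al)>c\left(\frac{\log\log d}{\log d}\right)^3
\end{equation}
with $c=1-\epsilon$ for large $d$. Cantor and Straus \cite{CS} raised this constant to $2-\epsilon$, and Louboutin \cite{Loub} to $9/4-\epsilon$.

The best constant which we know to have been proved for every $d\ge2$ is $c=1/4$, due to Voutier \cite{Vou}. He obtained $c=0.56$ for $22\le d\le190$ and remarked that this range could be extended with more work. A solution of Lehmer's problem has been announced in \cite{VG}, but recent papers such as \cite{CGL,Mello} still record \eqref{eq:dob} as the best general bound. The companion conjecture of Schinzel and Zassenhaus, on the largest conjugate, was proved by Dimitrov \cite{Dim}.

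Two further results narrow the problem. Smyth \cite{Smyth} showed that $M(\al)\ge1.3247\ldots$ unless $\al$ is reciprocal, that is, conjugate to $\al^{-1}$. Extending computations of Boyd \cite{Boyd}, Mossinghoff, Rhin and Wu \cite{MRW} showed that $M(\al)\ge1.17628\ldots$ when $d\le54$. So if $\log M(\al)<0.16$, then $\al$ is a reciprocal unit of even degree $d\ge56$.

Our first result multiplies Voutier's constant by $8/3$. The second reaches Louboutin's constant with an explicit error term.

\begin{theorem}\label{thm:1}
If $d\ge2$, then
\[
dh(\al)=\log M(\al)>\frac23\left(\frac{\log\log d}{\log d}\right)^3 .
\]
\end{theorem}

\begin{theorem}\label{thm:2}
If $d\ge16$, then
\[
\log M(\al)>\frac94\left(\frac{\log\log d-\frac12\log\log\log d-1}{\log d}\right)^3 .
\]
\end{theorem}

Voutier's result is often used in the form $\log M(\al)>2/(\log(3d))^3$. Theorem~\ref{thm:1} allows us to find the best constant in this inequality.

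\begin{corollary}\label{cor}
Put $c_0=(\log6)^3\log\frac{1+\sqrt5}{2}=2.768\ldots$. If $d\ge2$, then
\[
\log M(\al)\ge\frac{c_0}{(\log(3d))^3},
\]
with equality for $\al=(1+\sqrt5)/2$.
\end{corollary}

One can also strengthen \eqref{eq:dob} by replacing $d$ with the degree
\[
D=[\Qab(\al):\Qab]
\]
over the maximal abelian extension of $\bbQ$. Amoroso and Dvornicich \cite{ADv} treated $D=1$. Amoroso and Zannier \cite{AZ} proved the analogue of \eqref{eq:dob} with exponent $13$, and Amoroso and Delsinne \cite{ADe} sharpened it to
\[
Dh(\al)\gg\frac{(\log\log(5D))^3}{(\log(2D))^4}.
\]
See also \cite{Rov} for a recent explicit relative bound. To our knowledge, the exponent $4$ has not been lowered since. Our third result lowers it.

\begin{theorem}\label{thm:3}
There is an absolute constant $c_1>0$ such that
\[
Dh(\al)\ge\frac{c_1}{(\log(2D))^{23/6}} .
\]
\end{theorem}

This is stronger than \eqref{eq:dob} in order of magnitude as soon as $\bbQ(\al)$ contains an abelian field of degree at least $(\log d)^{5/6+\epsilon}$. Our results fall short of Lehmer's conjecture. For general $\al$ we improve neither the exponent $3$ in \eqref{eq:dob} nor the limiting constant $9/4$.

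Theorems~\ref{thm:1} and~\ref{thm:2} rest on Dobrowolski's congruence, with unequal weights on the primes as in \cite{Loub} and a discriminant bound as in \cite{Vou}. The additional ingredient is a balance between two effects. Conjugates on the unit circle give real places of $\bbQ(\al+\al^{-1})$, which increase its discriminant. Conjugates off the circle come in very close pairs, a fact exploited by Cassels \cite{Cas}. Together these let us use the discriminant constant of totally real fields, whatever the signature.

Theorem~\ref{thm:3} uses the congruences at ramified primes from \cite{ADv,AZ}, and separates primes by the size of their ramification index as in \cite{ADe}. The additional ingredient is that a tame ramification index at $p$ divides $p-1$, and that $p-1$ often has no divisor of the most harmful size.

\vspace{3mm}

{\bf 2. Preliminary Lemmas.}

Let $p_1<p_2<\cdots$ be the primes.

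\begin{lemma}\label{lem:primes}
Let $s\ge570$ be an integer and $\mu=\log s+\log\log s$. Then
\[
\sum_{j<s}\Big(1-\frac js\Big)\log p_j\ge\frac s2(\mu-1.7),\qquad
\sum_{j<s}\Big(1-\frac js\Big)p_j\le\frac{s^2}{6}(\mu-1.32).
\]
\end{lemma}

\begin{proof}
Put $\theta_j=\log(p_1\cdots p_j)$ and $g(t)=t(\log t+\log\log t-1.077)$. Robin \cite{Robin} proved that $\theta_j\ge g(j)$ for $j\ge2$. With $u=\log t$, let
\[
G(t)=\frac{t^2}{2}\Big(u+\log u-1.577-\frac1{2u-2}\Big).
\]
For $t\ge8$, the function $g$ is increasing and
\[
G'(t)=g(t)-\frac{t(u-2)}{4u(u-1)^2}\le g(t).
\]
Also $G(8)<25<\theta_7+\theta_8$. Hence the first sum is
\[
\frac1s\sum_{j<s}\theta_j\ge\frac{G(s)-g(s)}{s}
=\frac s2\Big(\mu-1.577-\frac1{2\log s-2}-\frac{2(\mu-1.077)}s\Big).
\]
The last two fractions decrease with $s$, and their sum is below $0.12$ at $s=570$.

For $2\le j<s$ we have $p_j\le j(\log j+\log\log s-1/2)$. If $j\ge20$ this follows from the bound $p_j<j(\log j+\log\log j-1/2)$ of \cite[(3.11)]{RS}. For smaller $j$ it is checked directly, and for $j=1$ it fails by less than $1$. The second sum is therefore at most
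\[
1+\frac{s^2}{6}\Big(\mu-\frac12\Big)-s\sum_{j<s}\psi(j/s),\qquad \psi(t)=t(1-t)\log(1/t).
\]
On $(0,1)$ the function $\psi$ is log-concave, hence unimodal. It lies between $0$ and $1$ and has integral $5/36$. So $\sum_{j<s}\psi(j/s)\ge5s/36-1$. This gives the bound $s^2(\mu-4/3)/6+s+1$, which suffices.
\end{proof}

\begin{lemma}\label{lem:disc}
A number field of degree $n$ with $r_1$ real places has discriminant $\Delta$ satisfying
\[
\log|\Delta|\ge3.108n+r_1-8.6n^{1/3}.
\]
\end{lemma}

\begin{proof}
This is the unconditional bound of Odlyzko and Poitou; see \cite{Poitou}.
\end{proof}

Call a set of non-zero numbers {\it reduced} if no quotient of two distinct members is a root of unity. The next lemma is standard; compare \cite{Rausch}.

\begin{lemma}\label{lem:red}
Let $\bbK$ be $\bbQ$ or $\Qab$. There is a non-zero algebraic number $\beta$, not a root of unity, whose conjugates over $\bbK$ form a reduced set, and for which
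\[
[\bbK(\beta):\bbK]\le[\bbK(\al):\bbK],\qquad [\bbK(\beta):\bbK]\,h(\beta)\le[\bbK(\al):\bbK]\,h(\al).
\]
\end{lemma}

\begin{proof}
Divide the conjugates of $\al$ over $\bbK$ into classes modulo roots of unity. The Galois group permutes the classes transitively, so they have a common size $r$. The product of one class has height $rh(\al)$ and degree at most $[\bbK(\al):\bbK]/r$. If $r>1$, replace $\al$ by this product and repeat.
\end{proof}

In place of a determinant we use a regularised energy inequality, of the kind familiar from quantitative equidistribution \cite{FRL}. Put
\[
\delta(x,y)=\frac{|x-y|}{\max(1,|x|)\max(1,|y|)} .
\]
Sums over $i\ne j$ are always over ordered pairs.

\begin{lemma}\label{lem:energy}
Let $\beta_1,\ldots,\beta_n$ be distinct non-zero complex numbers, let $u_i,\ep_i>0$, and put $U=\sum u_i$. Let $I$ be a set of indices, possibly empty. Suppose that for each $i\in I$ we have $|\beta_i|\ne1$, and that there is an index $i'$ with $\beta_{i'}=1/\overline{\beta_i}$, $u_{i'}=u_i$ and $\ep_{i'}=\ep_i$. Then
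\[
\sum_{i\ne j}u_iu_j\log\delta(\beta_i,\beta_j)\le
U\sum_iu_i\ep_i-\sum_iu_i^2\log(2\ep_i)-\sum_{i\in I}u_i^2\log\frac{\ep_i}{\big|\log|\beta_i|\big|}.
\]
\end{lemma}

\begin{proof}
Let $\gamma_i=\beta_i$ if $|\beta_i|\le1$, and $\gamma_i=1/\overline{\beta_i}$ otherwise. Then $\delta(\beta_i,\beta_j)$ is either $|\gamma_i-\gamma_j|$ or $|1-\gamma_i\overline{\gamma_j}|$, and the first of these is at most the second. For $|z|\le1$ and $0<r<1$,
\[
|1-rz|^2-r|1-z|^2=(1-r)(1-r|z|^2)\ge0 .
\]
Hence $\log\delta(\beta_i,\beta_j)\le\kappa_{ij}$, where
\[
\kappa_{ij}=\frac{\ep_i+\ep_j}{2}+\log\left|1-e^{-\ep_i-\ep_j}\gamma_i\overline{\gamma_j}\right| .
\]
Expanding the logarithm, and including the diagonal terms, we get
\[
\sum_{i,j}u_iu_j\kappa_{ij}=U\sum_iu_i\ep_i-\sum_{q\ge1}\frac1q\Big|\sum_iu_ie^{-q\ep_i}\gamma_i^q\Big|^2\le U\sum_iu_i\ep_i .
\]
On the diagonal, $\kappa_{ii}\ge\log(2\sinh\ep_i)\ge\log(2\ep_i)$. For $i\in I$ we have $\kappa_{ii'}=\kappa_{ii}$ and $\delta(\beta_i,\beta_{i'})=1-|\gamma_i|^2\le2\big|\log|\beta_i|\big|$. So $\kappa_{ii'}$ exceeds $\log\delta(\beta_i,\beta_{i'})$ by at least $\log\big(\ep_i/\big|\log|\beta_i|\big|\big)$, which gives the last term.
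\end{proof}

We can now prove the inequality behind Theorems~\ref{thm:1} and~\ref{thm:2}. Take a real number $k>0$ and finitely many weights $w_j\ge0$, not all zero. Put
\[
S_0=\sum w_j,\quad S_1=\sum w_jp_j,\quad S_2=\sum w_j^2,\quad \Theta=\sum w_j\log p_j,
\]
\[
W=k+S_0,\qquad \Lambda=\log d-3.8+13.7d^{-2/3}.
\]

\begin{lemma}\label{lem:main}
Suppose that $m=\log M(\al)<0.16$ and $S_2\le2k^2/3$. Then
\begin{equation}\label{eq:main}
2W(3k+S_1)\,m\ge2k\Theta-k^2\Big(\Lambda+\log\frac Wk\Big)-S_2\Big(\Lambda+\log\frac{WS_0}{S_2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The number $\beta$ of Lemma~\ref{lem:red}, with $\bbK=\bbQ$, has $\log M(\beta)\le m<0.16$. So it is a reciprocal unit of degree at least $56$. Since $\Lambda$ increases with $d$ for $d\ge56$, we may assume that $\al=\beta$.

Give each $\al_i$ the weight $k$, and each $\al_i^{p_j}$ with $w_j>0$ the weight $w_j$. Call these numbers $\beta_1,\beta_2,\ldots$ and their weights $u_1,u_2,\ldots$, so that $U=dW$. They are distinct, because the conjugates form a reduced set and different exponents give different heights. We estimate
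\[
V=\sum_{i\ne j}u_iu_j\log|\beta_i-\beta_j|
\]
from both sides. Let $t$ be the number of conjugates of $\al$ off the unit circle.

The field $\bbQ(\al+\al^{-1})$ has degree $d/2$ and at least $(d-t)/2$ real places. The square of its discriminant divides the discriminant $\Delta$ of $\bbQ(\al)$. By Lemma~\ref{lem:disc},
\[
\log|\Delta|\ge4.108d-t-13.7d^{1/3}.
\]
Every $\al^p$ generates $\bbQ(\al)$, so its discriminant, like that of $\al$, is a non-zero multiple of $\Delta$. If $f$ is the minimal polynomial of $\al$, then $f(\al^p)\equiv f(\al)^p=0\bmod p$. Hence $p^d$ divides the non-zero integer $\prod_{i,j}(\al_i^p-\al_j)$. The resultants belonging to two different primes are non-zero integers. Therefore
\begin{equation}\label{eq:low}
V\ge2dk\Theta+(k^2+S_2)(4.108d-t-13.7d^{1/3}).
\end{equation}

Now apply Lemma~\ref{lem:energy}. Take $\ep_i=\ep=k/(dW)$ at the conjugates of $\al$, and $\ep_i=S_2/(dWS_0)$ at the other points. Then $U\sum u_i\ep_i=d(k^2+S_2)$. Let $I$ correspond to the $t$ conjugates off the circle; this is allowed since $\al$ is reciprocal. We have $\log x\ge1+\log2-2/x>5/3-2/x$ for $x>0$, and $\sum_i\big|\log|\al_i|\big|=2m$. So the sum over $I$ is at least
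\[
\frac53k^2t-\frac{4k^2m}{\ep}\ge(k^2+S_2)t-4dWkm .
\]
Passing from $\delta(\beta_i,\beta_j)$ to $|\beta_i-\beta_j|$ adds at most $2dW(k+S_1)m$. Thus
\[
V\le2dW(3k+S_1)m+(k^2+S_2)(d-t)+dk^2\log\frac{dW}{2k}+dS_2\log\frac{dWS_0}{2S_2}.
\]
On comparing this with \eqref{eq:low}, the terms in $t$ cancel. The lemma follows since $1-\log2-4.108<-3.8$.
\end{proof}

The remaining lemmas are for Theorem~\ref{thm:3}. By a {\it block} we mean the set of conjugates over $\Qab$ of a non-zero algebraic number. Two blocks are equal or disjoint, and $\Gal(\Qab/\bbQ)$ permutes the blocks. We write $h(X)$ for the common height of the members of a block $X$, and $X^p$ for the block of their $p$-th powers.

Work in a Galois number field $E$ containing all the numbers concerned. For a place $v$ of $E$, let $n_v=[E_v:\bbQ_v]/[E:\bbQ]$. Define $\delta_v$ like $\delta$, using the absolute value at $v$ which extends the usual one on $\bbQ_v$. For distinct blocks $X,Y$ with $D$ elements each, put
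\[
N_p(X,Y)=-\frac1D\sum_{v\mid p}n_v\sum_{x\in X,\,y\in Y}\log\delta_v(x,y)\ge0,\qquad N=\sum_pN_p .
\]
These quantities are unchanged when an automorphism is applied to both blocks.

\begin{lemma}\label{lem:rel}
Let $X_1,\ldots,X_n$ be distinct blocks with $D$ elements each, and let $w_1,\ldots,w_n>0$. Then
\[
\sum_{a\ne b}w_aw_bN(X_a,X_b)\le\log(2nD)\sum_aw_a^2+2D\Big(\sum_aw_a\Big)\Big(\sum_aw_ah(X_a)\Big).
\]
\end{lemma}

\begin{proof}
List the members of the blocks as $\beta_i$, with weight $u_i=w_a$ on $X_a$. At each archimedean place use Lemma~\ref{lem:energy}, with $I$ empty and every $\ep_i$ equal to $U^{-2}\sum u_j^2$. Since $U^2\le nD\sum u_j^2$, the right-hand side of that lemma is at most $\log(2nD)\sum u_j^2$. The product formula gives
\[
-\sum_vn_v\log\delta_v(\beta_i,\beta_j)=h(\beta_i)+h(\beta_j).
\]
Multiply by $u_iu_j/D$ and sum over $i\ne j$. Then discard the non-negative contributions of the finite places to pairs within one block.
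\end{proof}

For an odd prime $p$, let $I_p\cong\bbZ_p^\times$ be the inertia group of $p$ in $\Gal(\Qab/\bbQ)$. Given a block $X$, let $F$ be the fixed field of its stabiliser and $C$ the conductor of $F$. The size $e_p$ of the orbit $I_pX$ is the ramification index of $p$ in $F$.

If $e_p>1$, then $p\mid C$. In that case let $H_p$ be the subgroup of $I_p$ fixing the $(C/p)$-th roots of unity. If $p^2\nmid C$, then $H_p=I_p$ and $e_p\mid p-1$. If $p^2\mid C$, then the orbit $H_pX$ has $p$ members, by the minimality of $C$.

\begin{lemma}\label{lem:cong}
Let $X$ be a reduced block with $h(X)>0$, and let $p$ be an odd prime.

{\rm (i)} If $\tau\in I_p$ and $\tau X\ne X$, then $N_p(X,\tau X)\ge(\log p)/e_p$.

{\rm (ii)} If $e_p=1$, then $N_p(X,\sigma^{-1}X^p)\ge\log p$ for some $\sigma\in\Gal(\Qab/\bbQ)$.

{\rm (iii)} If $e_p>1$, $\tau\in H_p$ and $\tau X^p\ne X^p$, then $N_p(X^p,\tau X^p)\ge\log p$.
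\end{lemma}

\begin{proof}
Let $D=|X|=|X^p|$. Fix an extension $v$ of the $p$-adic absolute value, and let $\|\cdot\|$ be the Gauss norm. If $f_1,f_2$ have degree $D$, norm $1$ and root sets $Y_1,Y_2$, then for $y\in Y_2$,
\[
\prod_{x\in Y_1}\delta_v(x,y)=\frac{|f_1(y)|_v}{\max(1,|y|_v)^D}\le\|f_1-f_2\| .
\]
So in each case it is enough to bound the distance between two such polynomials.

Choose $f=\sum c_jz^j\in F[z]$ of degree $D$ and norm $1$ with root set $X$. The decomposition group of $p$ preserves $|\cdot|_v$ on $\Qab$. For $\tau\in I_p$ we have $\|f-\tau f\|\le p^{-1/e_p}$, which proves (i).

Define $g$ by $g(z^p)=\prod_{\zeta^p=1}f(\zeta z)$. It has norm $1$ and root set $X^p$. Regarded as polynomials in $z$ and the $c_j$, both $g(z^p)$ and $f(z)^p$ have rational integer coefficients. They are congruent modulo $1-\zeta_p$, hence modulo $p$. So
\[
\Big\|g-\sum c_j^pz^j\Big\|\le1/p .
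\]
If $e_p=1$ and $\sigma$ is a Frobenius element at $p$, this gives $\|g-\sigma f\|\le1/p$. Thus $N_p(\sigma X,X^p)\ge\log p$, which is (ii).

For $\tau\in H_p$, the quotient $\tau\zeta_C/\zeta_C$ is a $p$-th root of unity. As $\bbZ[\zeta_C]$ is dense in the valuation ring of $\bbQ(\zeta_C)$, we get $|\tau c_j-c_j|_v\le p^{-1/(p-1)}$. Hence $|\tau c_j^p-c_j^p|_v\le1/p$ and $\|g-\tau g\|\le1/p$, which proves (iii).
\end{proof}

\begin{lemma}\label{lem:shift}
For all large $L$, there are at least $4L^{2.83}$ primes $p$ with $L<p\le L^{17/6}$ such that $p-1$ has no divisor in the interval $(L^{0.83},L]$.
\end{lemma}

\begin{proof}
Put $P=L^{17/6}$. For a prime $p\le P$, let $L^{T(p)}$ be the largest divisor of $p-1$ with no prime factor above $L$. Then $0\le T(p)\le17/6$. It suffices to show that $T(p)<0.83$ for a positive proportion of the primes $p\le P$.

Since $1.41<17/12$, the Bombieri--Vinogradov theorem gives
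\begin{equation}\label{eq:BV}
\sum_{n\le L^{1.41}}\Big|\pi(P;n,1)-\frac{\pi(P)}{\varphi(n)}\Big|=o(\pi(P)).
\end{equation}
For primes $q\le L$, put $t_q=\log q/\log L$. Then $T(p)$ is the sum of $t_q$ over the prime powers $q^j\mid p-1$ with $q\le L$. By \eqref{eq:BV} and Mertens' theorem, the terms with $j=1$ have mean $1+o(1)$ over $p\le P$. The terms with $j\ge2$ have mean $o(1)$. To see this, use the Brun--Titchmarsh inequality when $q^j\le P^{3/4}$, and $\pi(P;q^j,1)\le P/q^j$ otherwise. So $T$ has mean $1+o(1)$.

Next, with $q,q'\le L$,
\[
T(p)^2\ge\sum_{q\mid p-1}t_q^2+\sum_{\substack{q\ne q',\ qq'\mid p-1\\ qq'\le L^{1.41}}}t_qt_{q'} .
\]
By \eqref{eq:BV} and Mertens' theorem again, the mean of the right-hand side tends to
\[
\int_0^1t\,dt+{\rm area}\{(t,t')\in[0,1]^2:t+t'\le1.41\}=\frac32-\frac{0.59^2}{2}>1.325 .
\]
For large $L$, the mean of $(T-0.83)(17/6-T)$ is therefore at most
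\[
0.83+\frac{17}{6}-0.83\cdot\frac{17}{6}-1.325+o(1)<-0.01 .
\]
This product is non-negative when $T\ge0.83$, and it always exceeds $-3$. So $T(p)<0.83$ for at least $\pi(P)/300$ primes.
\end{proof}

\vspace{3mm}

{\bf 3. Proof of Theorems 1 and 2.}

Write $m=\log M(\al)$, $L=\log d$ and $\ell=\log L$. Both lower bounds are at most $9/(4e^3)<0.16$. So we may assume that $m<0.16$. Then $d\ge56$ and $L>4.02$, and Lemma~\ref{lem:main} is available.

Suppose first that $\ell<4.5$, so that $L<91$. Here $\ell-\frac12\log\ell-1\le2\ell/3$, so Theorem~\ref{thm:2} follows from Theorem~\ref{thm:1}. Given $s_0<s_1<s_2<s_3$, let $w_j$ be $3$ for $s_0<j\le s_1$, $2$ for $s_1<j\le s_2$, $1$ for $s_2<j\le s_3$, and $0$ otherwise. By \eqref{eq:main},
\[
m\ge R(L):=\frac{A-(k^2+S_2)(L-3.8+13.7e^{-2L/3})}{2W(3k+S_1)}
\]
for any $A\le2k\Theta-k^2\log(W/k)-S_2\log(WS_0/S_2)$.

We use the eight choices below, all of which have $S_2\le2k^2/3$. The last column gives $R(L)(L/\ell)^3$ at the two ends of the range. The last three columns are rounded down.

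\begin{center}
\scriptsize
\begin{tabular}{c|c|r|r|r|r|r|r|c}
range of $L$&$s_0,s_1,s_2,s_3$&$k$&$S_0$&$S_1$&$S_2$&$\Theta$&$A$&end values\\ \hline
$[4.02,8]$&$3,10,15,20$&24&36&1066&88&114.9&4705&0.69, 0.78\\
$[8,12]$&$3,20,25,30$&30&66&3262&178&242.1&12843&0.72, 0.69\\
$[12,17]$&$4,30,40,50$&37&108&9746&284&458.2&30898&0.68, 0.68\\
$[17,23]$&$4,40,60,70$&41&158&21622&414&730.0&55411&0.69, 0.69\\
$[23,31]$&$5,60,80,100$&45&225&46445&595&1131.0&95409&0.70, 0.70\\
$[31,45]$&$5,100,120,160$&56&365&128617&975&2017.6&214711&0.69, 0.69\\
$[45,68]$&$10,120,200,300$&68&590&418488&1410&3663.6&479833&0.69, 0.70\\
$[68,91]$&$10,200,300,400$&66&870&890086&2210&5723.3&730863&0.77, 0.77
\end{tabular}
\end{center}

Each function $R$ is concave. The second derivative of $(\ell/L)^3$ with respect to $L$ is $3\ell(4\ell^2-7\ell+2)/L^5$, which is positive for $L\ge4.02$. So $R(L)-\frac23(\ell/L)^3$ is concave. It is positive at both ends of each range, hence throughout. This settles the case $\ell<4.5$.

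Now let $\ell\ge4.5$ and put
\[
y=\max\Big(\frac{4\ell}{3},\,2\ell-\log\ell-2\Big),
\]
so that $6\le y\le2\ell$. Both theorems will follow from
\begin{equation}\label{eq:goal}
m>\frac{9y^3}{32L^3}.
\end{equation}
We choose
\[
s=\Big\lceil\frac{8L^2}{3y^2}\Big\rceil,\qquad \nu=\log s+\log\log s-1.7,\qquad k=\frac{s\nu}{2L},
\]
and $w_j=\max(1-j/s,0)$.

We first show that
\begin{equation}\label{eq:nu}
\nu\ge y+1/2 .
\end{equation}
With $x=\log(8L^2/(3y^2))$, it is enough to have $x+\log x\ge y+2.2$. If $y=4\ell/3$, then $x-y=2\ell/3-2\log\ell+\log(3/2)$. This increases with $\ell$ and exceeds $0.39$, so $\log x>\log6.39>1.85$, which suffices. Otherwise $y=2\ell-a$, where $a=\log\ell+2\le2\sqrt\ell$. From $y\le2\ell$ we get $x\ge2\ell-2a+3.5$, and so $2\ell x\ge y^2$. Hence
\[
x+\log x\ge2\ell+\log(8/3)-\log(2\ell)=y+2+\log(4/3).
\]
This proves \eqref{eq:nu}. In particular $\nu\ge6.5$, which forces $s>570$.

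In the other direction, $y\ge6$ gives $\log s\le2\ell-2.6$. Bounding the logarithm by its tangent at $6.4$, we obtain $\nu\le2.32\ell-3.85$. For $\ell\ge4.5$, the functions $(2.32\ell-3.85)^2e^{-\ell}$ and $2\ell(2\ell-6.39)e^{-\ell}$ are decreasing, and $2.32\ell(\ell-5.5)e^{-\ell}<0.03$. Therefore
\begin{equation}\label{eq:small}
\nu^2\le L/2,\qquad y(2\ell-6.39)\le0.3L,\qquad \nu(\ell-5.5)\le0.05L .
\end{equation}

Our weights have $S_0=(s-1)/2$ and $S_2=(s-1)(2s-1)/(6s)<s/3\le k^2/2$, so Lemma~\ref{lem:main} applies. Also $W<\frac s2(1+\nu/L)$. This gives $W/k<L/6$ and $WS_0/S_2<s$. Since $\Lambda<L-3.79$, Lemma~\ref{lem:primes} shows that the right-hand side of \eqref{eq:main} is at least
\[
ks\nu-k^2(L+\ell-5.5)-\frac s3(L+2\ell-6.39).
\]
By \eqref{eq:small} and $s/3\le s^2y^2/(8L^2)$, this is at least
\[
\frac{s^2}{8L}\big(2\nu^2-0.1\nu-y^2-0.3y\big)>\frac{s^2}{8L}\,y(\nu+1).
\]
For the last step, note that $2\nu^2-0.1\nu-y^2-0.3y-y(\nu+1)$ increases with $\nu$ in the range \eqref{eq:nu}, and equals $0.1y+0.45$ at $\nu=y+1/2$.

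On the left of \eqref{eq:main}, Lemma~\ref{lem:primes} and $k\le s/26$ give $3k+S_1\le s^2(\nu+0.39)/6$. Hence
\[
2W(3k+S_1)\le\frac{s^3}{6}\Big(1+\frac1{2\nu}\Big)(\nu+0.39)\le\frac{s^3}{6}(\nu+0.92)\le\frac{s^2(s-1)}{6}(\nu+1).
\]
It follows that $m>3y/(4L(s-1))$. As $s-1<8L^2/(3y^2)$, we obtain \eqref{eq:goal}. Theorems~\ref{thm:1} and~\ref{thm:2} are proved.

We deduce Corollary~\ref{cor}. For $d=2$, the least measure is $(1+\sqrt5)/2$. For $d=3$ and $d=4$ we have $M(\al)>1.3$ by \cite{Boyd,Smyth}, and $(\log9)^3\log1.3>2.78$. If $d\ge5$ and $m\ge0.16$, then $m(\log(3d))^3>3$. In the remaining case $L>4.02$. Considering $L\le5$ and $L\ge5$ separately, we find that $\ell(1+(\log3)/L)>1.609$. Theorem~\ref{thm:1} then gives $m(\log(3d))^3>2.77$.

\vspace{3mm}

{\bf 4. Proof of Theorem 3.}

Let $X$ be the block of $\al$. By Lemma~\ref{lem:red}, we may assume that $X$ is reduced. Multiplying $\al$ by a root of unity preserves this property, as well as $D$ and $h=h(\al)$. We use this freedom, as in \cite{AZ}, to arrange that for every odd prime $p$ and every $\tau\in I_p$,
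\begin{equation}\label{eq:twist}
\tau X^p=X^p\quad\text{implies}\quad\tau X=X .
\end{equation}

To do so, let $J$ be the group of those $\tau\in I_p$ for which $\tau X=\zeta X$ with $\zeta$ a root of unity of $p$-power order. It contains every $\tau\in I_p$ with $\tau X^p=X^p$. Being open in $\bbZ_p^\times$, it has a topological generator $\tau_0\ne1$. The map $\xi\mapsto\tau_0\xi/\xi$ is surjective on the roots of unity of $p$-power order. So for some such $\xi$, the block $\xi X$ is fixed by $\tau_0$, and hence by $J$. Replacing $X$ by $\xi X$ leaves $J$ unchanged and gives \eqref{eq:twist} at $p$. Other primes $q$ are unaffected, since $I_q$ fixes $\xi$. Only the finitely many primes with $e_p>1$ need this treatment.

Let $L_0$ be a large absolute integer, and now put
\[
L=\max(L_0,\lceil\log D\rceil),\qquad P=L^{17/6}.
\]
It suffices to prove that $Dh\ge1/(LP)$. Suppose that $Dh<1/(LP)$. We apply Lemma~\ref{lem:rel} three times, always to at most $L^4$ blocks, so that $\log(2nD)\le2L$.

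First we show that every prime $p$ of Lemma~\ref{lem:shift} has $e_p\le L^{0.83}$. We may assume that $e_p>1$. Suppose that the orbit $H_pX$ has at least $L$ members. By \eqref{eq:twist}, so does $H_pX^p$. Give $L$ of the latter blocks the weight $1$. Lemmas~\ref{lem:rel} and~\ref{lem:cong}(iii) yield
\[
L(L-1)\log p\le2L^2+2L^2pDh\le4L^2,
\]
which is false since $p>L$ and $L$ is large. So $H_pX$ has fewer than $L$ members, and in particular fewer than $p$. Thus $p^2\nmid C$, and $e_p$ is a divisor of $p-1$ smaller than $L$. By the choice of $p$, we get $e_p\le L^{0.83}$.

Next suppose that $L^2$ of these primes have $e_p=1$. Give $X$ the weight $L$, and give the weight $1$ to the $L^2$ blocks supplied by Lemma~\ref{lem:cong}(ii). All these blocks have different heights, so they are distinct. Lemma~\ref{lem:rel} gives
\[
2L^3\log L\le4L^3+8L^4PDh\le12L^3,
\]
which is again false.

Consequently we can choose $s=\lceil2L^{2.83}\rceil$ primes $p>L$ with $2\le e_p\le L^{0.83}$. For a block $Y\ne X$, let $w_Y$ be the sum of $1/e_p$ over the chosen primes with $Y\in I_pX$. By Lemma~\ref{lem:cong}(i), $N(X,Y)\ge w_Y\log L$. Moreover
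\[
Q:=\sum_Yw_Y^2\ge\sum_p\frac{e_p-1}{e_p^2}\ge\frac{s}{2L^{0.83}}\ge L^2,\qquad
\sum_Yw_Y\le s\le2L^{0.83}Q .
\]
Apply Lemma~\ref{lem:rel} to the blocks $Y$ with $w_Y>0$, together with $X$ with the weight $Q/L$. They all have height $h$, so
\[
\frac{2Q^2\log L}{L}\le2L\Big(\frac{Q^2}{L^2}+Q\Big)+18L^{1.66}Q^2Dh\le\frac{5Q^2}{L}.
\]
This last contradiction proves Theorem~\ref{thm:3}.

The exponent $23/6$ is dictated by Lemma~\ref{lem:shift} alone. The Elliott--Halberstam conjecture implies that, for each $\eta>0$, a positive proportion of primes $p$ have a prime factor of $p-1$ above $p^{1-\eta}$. Under that conjecture, one may replace $0.83$, $2.83$ and $17/6$ by $\epsilon$, $2+\epsilon$ and $2+2\epsilon$ for any small $\epsilon>0$. The same proof then gives the exponent $3+2\epsilon$.

\end{document}
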